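\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\pS}{\partial\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mol}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the existence of weak solutions for the 2D incompressible Euler equations with in-out flow and source and sink points}
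\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bravin gives global weak solutions of the two dimensional Euler system, with vorticity in $L^p$ for $p>2$, when the fluid enters and leaves through two moving holes that may collapse to points and open again. We give a short self-contained proof, under slightly weaker assumptions on the data. We mollify the indicator function of the fluid domain together with the velocity and the boundary fluxes. This leaves a transport equation in the whole plane, which is solved by characteristics. The velocity is controlled by one scale-invariant $L^2$ estimate, and there is a single passage to the limit.
\end{abstract}

\section*{Introduction}

This paper is concerned with an ideal incompressible fluid in a bounded domain $\Omega\subset\R^2$ that contains a source $\calS^+(t)$ and a sink $\calS^-(t)$. The two holes move and change shape in a prescribed way, and at some times they may be reduced to points.

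Let us first describe the model when neither hole is a point. Denote by $\calF(t)$ the fluid domain, by $n$ its outward unit normal and by $q$ the normal velocity of its boundary. The velocity $v$ and the vorticity $\omega$ satisfy
\begin{equation}\label{euler}
\begin{aligned}
&\partial_t\omega+\div(\omega v)=0,\quad \div v=0,\quad \curl v=\omega && \text{in }\calF(t),\\
&v\cdot n=g && \text{on }\partial\calF(t),\\
&\omega=\omega^+ && \text{on }\pS^+(t),\\
&\frac{d}{dt}\oint_{\pS^i(t)}v\cdot n^\perp=-\oint_{\pS^i(t)}\omega\,(g-q) && \text{for } i\in\{+,-\},
\end{aligned}
\end{equation}
where $g$ and $\omega^+$ are given and $x^\perp=(-x_2,x_1)$. When a hole collapses, its flux and its circulation survive as a point source (or sink) and a point vortex.

The study of \eqref{euler} goes back to Judovi\v{c} \cite{Jud}, who constructed regular solutions. Weak solutions were obtained in \cite{Ale} for bounded vorticity and, in a fixed domain, in \cite{MU} and \cite{BS} for vorticity in $L^p$ with $p>4/3$ and $p\geq1$ respectively. For uniqueness with bounded vorticity we refer to \cite{NS}. Chemetov and Starovoitov \cite{CS} proved global existence with point sources and sinks by describing them as measures, and extended this technique to the flow through a given domain.

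Holes that pass from one regime to the other were treated by Bravin \cite[Theorem 1]{Br}, whose proof is the only one we know. It extends the theory of DiPerna and Lions \cite{DPL} and the trace results of Boyer \cite{Boy} to moving domains, and solves the problem with holes of positive size by vanishing viscosity and duality. It then shrinks the holes, using a reflection method and a decomposition of the time axis according to the two radii.

Our proof needs none of these steps. It rests on two observations.
\begin{itemize}
\item The balance of volume is a linear relation between the indicator function of $\calF(t)$, the velocity and the fluxes, so it survives mollification. It is all that the $L^p$ estimate of the vorticity requires, and it does not distinguish a curve from a point.
\item Once an explicit point source and point vortex are subtracted at each hole, the rest of the velocity is bounded in $L^2$ whatever the size of the holes, because the Dirichlet integral is invariant under dilations.
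\end{itemize}

Several ingredients are borrowed. The use of measures for the fluxes is in the spirit of \cite{CS}. Mollifying density and momentum together is a standard device for the continuity equation, see \cite[Section 8.1]{AGS} and, for non-homogeneous equations, \cite{Man}. We decouple the system by a time delay, as in the appendix of \cite{CKN}. The explicit singular fields are also subtracted in \cite{Br}, where the remainder is estimated by reflections. No result of these works is used below. We prove only the existence theorem of \cite{Br}, and not its auxiliary theorems on renormalized solutions and on the limit of small holes.

\section{Formal derivation of the approximate system}

This section is only a motivation. Let $\rho(t,\cdot)$ be the indicator function of $\calF(t)$ and extend $v$ by zero. Let $a$ and $b$ be the entering and exiting volume fluxes, seen as non-negative measures carried by curves or points, and let $\theta$ be the entering vorticity. In the whole plane, the balances of volume and of vorticity read
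\[
\partial_t\rho+\div v=a-b,\qquad \partial_t(\rho\omega)+\div(\omega v)=\theta a-\omega b .
\]
Subtracting $\omega$ times the first equation from the second gives
\[
\rho\,\partial_t\omega+v\cdot\nabla\omega+a\,\omega=\theta a .
\]
There is no boundary condition left. We shall mollify the four coefficients $\rho$, $v$, $a$, $\theta a$ with the same kernel, and add $\eps$ to the first one so that we can divide by it.

\section{Weak solutions and main result}

We write $\R^+=[0,\infty)$, and the index $i$ runs over $\{+,-\}$. The subscript $loc$ means ``on bounded time intervals''. In estimates on an interval $[0,T]$, the constant $C$ may depend on $T$, the exponents, the geometry and the data, but not on $t$ or $\eps$. Functions on $\calF(t)$ are extended by zero, except test functions, which are extended smoothly.

\subsection{The fluid domain}

The geometry is the one of \cite{Br}.

\begin{definition}[Regular compatible geometry]\label{def:geo}
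Let $\alpha>0$ and let $\Omega$ be a bounded simply connected $C^{2,\alpha}$ domain. Let $r^i:\R^+\to\R^+$ and $h^i:\R^+\to\Omega$ be of class $C^{1,\alpha}_{loc}$, and let
\[
S^i\in C^{1,\alpha}_{loc}(\R^+;C^{1,\alpha}(\partial B_1;\R^2))\cap C^{0,\alpha}_{loc}(\R^+;C^{3,\alpha}(\partial B_1;\R^2))
\]
be such that each $S^i(t,\cdot)$ embeds the unit circle as a curve surrounding the origin. If $r^i(t)>0$, the hole $\calS^i(t)$ is the closed region bounded by $h^i(t)+r^i(t)S^i(t,\partial B_1)$. Otherwise it is the point $h^i(t)$. The geometry is regular and compatible if, for every $t$, the two holes are disjoint and contained in $\Omega$.
\end{definition}

We set $\calT^i=\{t: r^i(t)=0\}$ and $\calT^i_{NP}=\R^+\setminus\calT^i$. The domain $\calF(t)$ is $\Omega$ minus the holes that are not points, and $\rho(t,\cdot)$ is its indicator function. Thus $\partial\calF(t)$ consists of one, two or three closed curves. Its normal velocity is $q=\partial_t(h^i+r^iS^i)\cdot n$ on $\pS^i(t)$ and $q=0$ on $\partial\Omega$.

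By compactness, on $[0,T]$ the function $q$ is bounded, the mutual distances of $\calS^+(t)$, $\calS^-(t)$ and $\partial\Omega$ are bounded below, and
\begin{equation}\label{geo}
r^i(t)/C\leq|\pS^i(t)|\leq Cr^i(t),\qquad |x-h^i(t)|\geq r^i(t)/C\quad\text{on }\pS^i(t),
\end{equation}
where $|\Gamma|=\calH^1(\Gamma)$ is the length of a curve $\Gamma$.

\subsection{The data and the weak formulation}

The data are the initial vorticity $\omega^{in}$, the initial circulations $\calC_\pm^{in}\in\R$, the normal velocity $g$ on $\partial\calF(t)$ and the entering vorticity $\omega^+$ on $\pS^+(t)$ for $t\in\calT^+_{NP}$. For $t\in\calT^+$ we prescribe instead a volume flux $\mu(t)$ and a vorticity flux $j(t)$. All these functions are measurable, and fluxes are counted outward from the fluid. We set
\[
(m_+,J)(t)=\begin{cases}
\Big(\oint_{\pS^+(t)}g,\ \oint_{\pS^+(t)}\omega^+(g-q)\Big) & \text{if } t\in\calT^+_{NP},\\[1mm]
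(\mu(t),\,j(t)) & \text{if } t\in\calT^+,
\end{cases}
\qquad m_-=-m_+ .
\]

\begin{definition}[Admissible data]\label{def:data}
Let $2<p<\infty$ and $1\leq r<\infty$. The data are admissible if the following conditions hold.
\begin{itemize}
\item $g=0$ on $\partial\Omega$, $g-q\leq0$ on $\pS^+(t)$, $g-q\geq0$ on $\pS^-(t)$, $\mu\leq0$, and
\begin{equation}\label{flux}
\oint_{\pS^-(t)}g=m_-(t)\qquad\text{for a.e. } t\in\calT^-_{NP}.
\end{equation}
\item The functions $t\mapsto\|g(t)\|_{L^2(\partial\calF(t))}$ and $\mu$ belong to $L^r_{loc}$.
\item $\omega^{in}\in L^p(\calF(0))$ and $\omega^+\in L^p_{loc}(|g-q|\,d\calH^1dt)$.
\item $j=0$ where $\mu=0$, and $j/\mu\in L^p_{loc}(|\mu|\,dt)$, with the convention $0/0=0$.
\end{itemize}
\end{definition}

By H\"older's inequality, $m_\pm\in L^r_{loc}$ and $J\in L^1_{loc}$. To a vorticity $\omega$ we associate $M(t)=\int_{\calF(t)}\omega(t)$ and the circulations
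\begin{equation}\label{circ}
\calC_+(t)=\calC_+^{in}-\int_0^tJ,\qquad
\calC_-(t)=\calC_-^{in}+M(t)-\int_{\calF(0)}\omega^{in}+\int_0^tJ .
\end{equation}

\begin{definition}[Weak solution]\label{def:sol}
A weak solution is a triple $(\omega,\omega^-,v)$ with $\omega\in L^\infty_{loc}(\R^+;L^p(\calF(t)))$, with $\omega^-\in L^p_{loc}(|g-q|\,d\calH^1dt)$ defined on $\pS^-(t)$ for $t\in\calT^-_{NP}$, with $v\in L^r_{loc}(\R^+;L^s(\calF(t)))$ for all $s\in[1,2)$ and with $M\in W^{1,1}_{loc}(\R^+)$, that satisfies the following three identities. For all $\varphi\in C_c^\infty(\R^+\times\overline\Omega)$,
\begin{multline}\label{wf:tr}
\int_{\calF(0)}\omega^{in}\varphi(0)+\int_{\R^+}\int_{\calF(t)}\omega\,(\partial_t\varphi+v\cdot\nabla\varphi)
=\sum_i\int_{\calT^i_{NP}}\oint_{\pS^i(t)}\omega^i(g-q)\varphi\\
+\int_{\calT^+}j\,\varphi(t,h^+(t))-\int_{\calT^-}(M'+J)\,\varphi(t,h^-(t)).
\end{multline}
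For a.e.\ $t$ and all $\xi\in C^\infty(\overline\Omega)$,
\begin{equation}\label{wf:div}
\int_{\calF(t)}v(t)\cdot\nabla\xi=\oint_{\partial\calF(t)}g\,\xi+\sum_{i\,:\,t\in\calT^i}m_i(t)\,\xi(h^i(t)).
\end{equation}
For a.e.\ $t$ and all $\zeta\in C^\infty(\overline{\calF(t)})$ that vanish on $\partial\Omega$ and equal a constant $\zeta_i$ on each $\pS^i(t)$, so that $\zeta_i=\zeta(h^i(t))$ if $t\in\calT^i$,
\begin{equation}\label{wf:curl}
\int_{\calF(t)}v(t)\cdot\nabla^\perp\zeta=-\int_{\calF(t)}\omega(t)\,\zeta+\sum_i\calC_i(t)\,\zeta_i .
\end{equation}
\end{definition}

We can now state the result.

\begin{theorem}\label{main}
For any regular compatible geometry and any admissible data there exists a weak solution in the sense of Definition \ref{def:sol}.
\end{theorem}

\begin{remark}
The identities \eqref{wf:tr}--\eqref{wf:curl} are those of \cite[Definition 5]{Br}. Theorem~1 of \cite{Br} assumes in addition that $r>1$, that $g\in L^r_{loc}(W^{1-1/p,p})$, that the signs of $g-q$ are strict and that $j/\mu$ is locally bounded. It is therefore contained in Theorem \ref{main}, once three of its printed hypotheses are read as follows.
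\begin{enumerate}[(a)]
\item In \cite{Br} the function $\mu$ is declared non-negative, which fits the convention $\div v=\mu\delta$ of its introduction. In its weak formulation, compatibility condition and proof, however, $\mu$ stands for an outward flux, so that a source has $\mu\leq0$. We follow the weak formulation. The two conventions differ by a change of sign of $\mu$ and $j$.
\item Condition \eqref{flux} is printed there with $g-q$ in place of $g$ on both holes. The two versions differ by $\frac{d}{dt}\operatorname{area}\calF(t)$. Taking $\xi=1$ in \eqref{wf:div} shows that \eqref{flux} is necessary for existence, so this correction discards no solvable case.
\item We read $\operatorname{supp}j\subset\operatorname{supp}\mu$ as ``$j=0$ where $\mu=0$''. This is how it is used in \cite{Br}, where $j$ is recovered as the product of $\mu$ and $j/\mu$.
\end{enumerate}
\end{remark}

\section{The approximate problem}

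We first need a Biot--Savart law. The following statement is proved in Section \ref{sec:divcurl}.

\begin{proposition}\label{prop:BS}
For a.e.\ $t$ there is a map $f\mapsto V_t[f]$, from $L^p(\Omega)$ to vector fields that vanish outside $\calF(t)$, with the following properties for all $s\in[1,2)$.
\begin{enumerate}[(i)]
\item The field $v(t)=V_t[f]$ satisfies \eqref{wf:div} and \eqref{wf:curl}, with $f$ in place of $\omega(t)$ both in \eqref{wf:curl} and in \eqref{circ}.
\item $\|V_t[f]\|_{L^s}\leq C\big(1+\|f\|_{L^p}+|m_+(t)|+\|g(t)\|_{L^2(\partial\calF(t))}\big)$ for $t\leq T$.
\item If $f_k\rightharpoonup f$ in $L^p(\Omega)$, then $V_t[f_k]\to V_t[f]$ in $L^s(\Omega)$.
\item If $t\mapsto f(t)\in L^p(\Omega)$ is measurable, so is $t\mapsto V_t[f(t)]\in L^s(\Omega)$.
\end{enumerate}
\end{proposition}

Next we write the fluxes as measures on $\R^2$. Let
\[
\sigma^i_t=(g-q)\,\calH^1|_{\pS^i(t)}\ \text{ if } t\in\calT^i_{NP},\qquad
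\sigma^i_t=m_i(t)\,\delta_{h^i(t)}\ \text{ if } t\in\calT^i ,
\]
and let $\sigma_t^++\sigma_t^-=b_t-a_t$ be the decomposition into positive and negative parts. The holes are disjoint and $\sigma^+_t\leq0$. Hence $b_t=\sigma^-_t$ for $t\in\calT^-_{NP}$, and $b_t$ is a multiple of $\delta_{h^-(t)}$ for $t\in\calT^-$.

Define $\theta=\omega^+$ on $\pS^+(t)$ for $t\in\calT^+_{NP}$, $\theta=j/\mu$ at $h^+(t)$ for $t\in\calT^+$, and $\theta=0$ elsewhere. (The hypotheses allow $m_-(t)<0$ for $t\in\calT^-$. The point $h^-(t)$ then emits fluid, to which we have just assigned zero vorticity.) We have
\begin{equation}\label{thetaa}
-\int\varphi\,\theta\,da_t=\begin{cases}\oint_{\pS^+(t)}\omega^+(g-q)\varphi & \text{if } t\in\calT^+_{NP},\\ j(t)\,\varphi(h^+(t)) & \text{if } t\in\calT^+.\end{cases}
\end{equation}
By Definition \ref{def:data}, the total masses of $a_t$, $b_t$ and $|\theta|^pa_t$, and so also that of $|\theta|a_t$, belong to $L^1_{loc}(\R^+)$.

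Fix an even function $\eta\in C_c^\infty(B_1)$ with $\eta\geq0$ and $\int\eta=1$. For $0<\eps<1$ let $\eta_\eps=\eps^{-2}\eta(\cdot/\eps)$, and denote by
\[
\mol{\nu}=\eta_\eps*\nu
\]
the mollification in space of a function or a measure $\nu$. The approximate problem, with unknown $w_\eps:\R^+\times\R^2\to\R$, is
\begin{align}
&(\eps+\mol{\rho})\,\partial_tw_\eps+\mol{v_\eps}\cdot\nabla w_\eps+\mol{a}\,w_\eps=\mol{\theta a},
&& w_\eps(0)=\mol{\omega^{in}},\label{app:1}\\
&v_\eps(t)=V_t[\omega_\eps(t-\eps)], && \omega_\eps=\rho\,\mol{w_\eps},\label{app:2}
\end{align}
where $\omega_\eps(t)=0$ for $t<0$. Only the vorticity is delayed, so $v_\eps(t)$ satisfies \eqref{wf:div} exactly.

\begin{theorem}\label{thm:app}
For every $\eps\in(0,1)$ the system \eqref{app:1}--\eqref{app:2} has a global solution. Along a sequence $\eps\to0$,
\begin{itemize}
\item $\omega_\eps(t)\rightharpoonup\omega(t)$ in $L^p(\calF(t))$ for every $t$, with $\omega\in L^\infty_{loc}(\R^+;L^p(\calF(t)))$;
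\item $\mol{w_\eps}\rightharpoonup\omega^-$ in $L^p_{loc}(db_t\,dt)$;
\item $v_\eps\to v$ in $L^r_{loc}(\R^+;L^s(\calF(t)))$ for all $s\in[1,2)$, where $v(t)=V_t[\omega(t)]$.
\end{itemize}
Moreover, for all $t\geq0$ and all $\varphi\in C^\infty(\R^+\times\R^2)$,
\begin{multline}\label{balance}
\int\omega(t)\varphi(t)-\int\omega^{in}\varphi(0)\\
=\int_0^t\Big(\int\omega\,(\partial_t\varphi+v\cdot\nabla\varphi)+\int\varphi\,\theta\,da_\tau-\int\varphi\,\omega^-db_\tau\Big)d\tau .
\end{multline}
\end{theorem}

The main result follows at once.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\omega$, $\omega^-$ and $v$ from Theorem \ref{thm:app}. The identities \eqref{wf:div} and \eqref{wf:curl} hold by Proposition \ref{prop:BS}(i). With $\varphi=1$, formulas \eqref{balance} and \eqref{thetaa} show that $M\in W^{1,1}_{loc}(\R^+)$ and that
\[
\int\omega^-\,db_t=-(M'+J)(t)\qquad\text{for a.e. } t .
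\]
For $t\in\calT^-$ the measure $b_t$ is carried by $h^-(t)$, so $\int\varphi\,\omega^-db_t=-(M'+J)\,\varphi(t,h^-(t))$. For $t\in\calT^-_{NP}$ the same integral equals $\oint_{\pS^-(t)}\omega^-(g-q)\varphi$, and the restriction of $\omega^-$ to these times has the required integrability. Therefore \eqref{balance}, for $\varphi$ compactly supported and $t$ large, is exactly \eqref{wf:tr}.
\end{proof}

\section{The Div-Curl system with holes of any size}\label{sec:divcurl}

In this section we prove Proposition \ref{prop:BS}. The uniformity in the size of the holes comes from the following estimate.

\begin{lemma}\label{lem:trace}
Let $t\leq T$, let $\Gamma$ be a component of $\partial\calF(t)$ and let $\gamma\in L^2(\Gamma)$ satisfy $\oint_\Gamma\gamma=0$. Then, for all $\xi\in C^\infty(\overline\Omega)$,
\[
\Big|\oint_\Gamma\gamma\,\xi\Big|\leq C\,|\Gamma|^{1/2}\,\|\gamma\|_{L^2(\Gamma)}\,\|\nabla\xi\|_{L^2(\calF(t))}.
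\]
\end{lemma}

\begin{proof}
It suffices to find a constant $c$ such that $\|\xi-c\|_{L^2(\Gamma)}\leq C|\Gamma|^{1/2}\|\nabla\xi\|_{L^2(\calF(t))}$. For $\Gamma=\partial\Omega$ this follows from the trace and Poincar\'e inequalities in a fixed collar of $\partial\Omega$ that avoids the holes.

Let $\Gamma=\pS^i(t)$, and let $N(t,\cdot)$ be the unit normal to the curve $S^i(t,\cdot)$ that points to its exterior. For $t\in[0,T]$ these curves form a compact family of $C^2$ embeddings, so they have tubular neighbourhoods of a common width $d>0$. In other words, the maps
\[
\Phi_t(y,\lambda)=S^i(t,y)+\lambda N(t,y),\qquad (y,\lambda)\in Q=\partial B_1\times(0,d),
\]
are $C^1$ diffeomorphisms onto exterior collars, with $D\Phi_t$ and $(D\Phi_t)^{-1}$ uniformly bounded. Since $r^i$ is bounded and the hole stays away from $\partial\Omega$ and from the other hole, we may reduce $d$, independently of $t$, so that $h^i+r^i\Phi_t(Q)\subset\calF(t)$.

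Put $U=\xi\circ(h^i+r^i\Phi_t)$ and let $c$ be its mean over $Q$. The trace and Poincar\'e inequalities on the fixed cylinder $Q$ give
\[
\oint_\Gamma|\xi-c|^2\leq Cr^i\int_{\partial B_1}|U(\cdot,0)-c|^2\leq Cr^i\int_Q|\nabla U|^2\leq Cr^i\int_{\calF(t)}|\nabla\xi|^2 .
\]
In the last step the factor $(r^i)^2$ from the chain rule cancels the one from the Jacobian. We conclude by \eqref{geo}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BS}]
Fix a time $t\leq T$ at which $m_+(t)$ is finite, $g(t)$ belongs to $L^2$ and vanishes on $\partial\Omega$, and \eqref{flux} holds if $t\in\calT^-_{NP}$. Define $\calC_\pm$ by \eqref{circ} with $M(t)=\int_{\calF(t)}f$, and put $\Lambda=1+\|f\|_{L^p}+|m_+|$. Note that $|\calC_\pm|\leq C\Lambda$.

\medskip\noindent\textbf{The explicit part.} Let $E(x)=x/(2\pi|x|^2)$ and
\[
u=E^\perp*(\rho f)-\sum_i\big(m_iE+\calC_iE^\perp\big)(\cdot-h^i).
\]
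In the sense of distributions on $\R^2$,
\[
\div u=-\sum_im_i\delta_{h^i},\qquad \curl u=\rho f-\sum_i\calC_i\delta_{h^i}.
\]
As $p'=p/(p-1)<2$, we have $E\in L^{p'}_{loc}(\R^2)$. Hence the convolution is continuous, and
\begin{equation}\label{ubound}
|u(x)|\leq C\Lambda\Big(1+\sum_i|x-h^i|^{-1}\Big)\qquad\text{on }\overline\Omega .
\end{equation}
In particular $\|u\|_{L^s(\Omega)}\leq C\Lambda$ for $s<2$.

The field $u$ is continuous near $\partial\calF(t)$, so Green's formula applies to it, as one sees by mollification. We use it first in $\Omega$ and in each hole that is not a point, where $n$ is the inward normal. This gives
\begin{equation}\label{means}
\oint_{\partial\Omega}u\cdot n=0,\qquad \oint_{\pS^i(t)}u\cdot n=m_i,\qquad \oint_{\pS^i(t)}u\cdot n^\perp=\calC_i .
\end{equation}
We then use it in $\calF(t)$, which contains $h^i$ exactly when $t\in\calT^i$. For $\xi$ and $\zeta$ as in Definition \ref{def:sol},
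\begin{align}
\int_{\calF(t)}u\cdot\nabla\xi&=\oint_{\partial\calF(t)}(u\cdot n)\,\xi+\sum_{i\,:\,t\in\calT^i}m_i\,\xi(h^i),\label{udiv}\\
\int_{\calF(t)}u\cdot\nabla^\perp\zeta&=-\int_{\calF(t)}f\zeta+\sum_i\calC_i\,\zeta_i .\label{ucurl}
\end{align}
Only the normal component of $u$ remains to be corrected.

\medskip\noindent\textbf{The corrector.} Let $\Gamma$ be a component of $\partial\calF(t)$. By \eqref{means}, \eqref{flux} and the definition of $m_+$, the function $g-u\cdot n$ has zero mean on $\Gamma$. By \eqref{ubound}, \eqref{geo} and the separation of the holes, $|u|\leq C\Lambda/|\Gamma|$ on $\Gamma$, so that
\[
|\Gamma|^{1/2}\,\|u\cdot n\|_{L^2(\Gamma)}\leq C\Lambda .
\]
Lemma \ref{lem:trace} then shows that $\ell_t(\xi)=\oint_{\partial\calF(t)}(g-u\cdot n)\,\xi$ satisfies
\[
|\ell_t(\xi)|\leq C\big(\Lambda+\|g(t)\|_{L^2}\big)\,\|\nabla\xi\|_{L^2(\calF(t))}.
\]
Let $G_t$ be the closure in $L^2(\Omega;\R^2)$ of $\{\rho\nabla\xi:\xi\in C^\infty(\overline\Omega)\}$. By the Riesz theorem there is a unique $z\in G_t$ such that $\int z\cdot\nabla\xi=\ell_t(\xi)$ for all $\xi$, and $\|z\|_{L^2}\leq C(\Lambda+\|g(t)\|_{L^2})$. We define
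\[
V_t[f]=\rho u+z .
\]
The bound (ii) is now clear, and \eqref{wf:div} follows from \eqref{udiv}. Since $\zeta$ is constant on each closed curve $\Gamma$,
\[
\int_{\calF(t)}\nabla\xi\cdot\nabla^\perp\zeta=\oint_{\partial\calF(t)}\zeta\,\nabla\xi\cdot n^\perp=0
\]
for every smooth $\xi$. Hence $\int z\cdot\nabla^\perp\zeta=0$, and \eqref{wf:curl} follows from \eqref{ucurl}. This proves (i).

\medskip\noindent\textbf{Continuity.} Let $f_k\rightharpoonup f$ in $L^p$, and denote by $u_k$ and $z_k$ the corresponding fields. The constants $\calC_-$ converge. Since $E\in L^{p'}_{loc}$, the functions $E^\perp*(\rho f_k)$ are uniformly bounded and converge at every point of $\overline\Omega$. Therefore $u_k\to u$ in $L^s(\Omega)$ and in $L^2(\partial\calF(t))$. Lemma \ref{lem:trace} with $\gamma=(u_k-u)\cdot n$ gives $z_k\to z$ in $L^2$, and (iii) follows.

\medskip\noindent\textbf{Measurability.} If $f$ depends measurably on $t$, then so do $u$ and, for each fixed $\xi$, the number $\ell_t(\xi)$, by their explicit formulas. Let $(\xi_k)$ be the non-constant monomials in two variables. The fields $\rho(t)\nabla\xi_k$ are linearly independent, span a dense subspace of $G_t$, and are continuous in $t$ with values in $L^2$. The Gram--Schmidt process turns them into an orthonormal basis $\rho(t)\nabla P_k(t)$ of $G_t$, where the $P_k(t)$ are polynomials whose coefficients are continuous in $t$. Hence $z(t)=\sum_k\ell_t(P_k(t))\,\rho(t)\nabla P_k(t)$ is measurable.
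\end{proof}

\section{Proof of Theorem \ref{thm:app}}

The proof has four steps. We solve the approximate problem, we bound its solution, we show that it satisfies \eqref{balance} up to a small error, and we let $\eps$ tend to zero. We write $w=w_\eps$ and $R=\eps+\mol{\rho}$, and we fix a closed ball $B$ containing $\Omega+B_1$.

\subsection{Existence of the approximate solutions}

Suppose that $w$ is known and continuous on $[0,k\eps]\times\R^2$, which is the case for $k=0$. Then \eqref{app:2} defines $v_\eps$ up to the time $(k+1)\eps$, and $v_\eps\in L^1(0,(k+1)\eps;L^1)$ by Proposition \ref{prop:BS}(ii) and (iv). After division by $R\geq\eps$, equation \eqref{app:1} takes the linear form
\[
\partial_tw+U\cdot\nabla w+Aw=F .
\]
Here $U$, $A$ and $F$ are smooth in $x$ and supported in $B$, and each of their $C^m_x$ norms is integrable in time. By the Cauchy--Lipschitz theorem $U$ generates a flow of smooth diffeomorphisms, along which the equation is a linear ordinary differential equation. This extends $w$ to $[0,(k+1)\eps]$.

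By induction we obtain a global solution. It is supported in $B$, it is absolutely continuous in $t$, and $w$ and $\nabla w$ are continuous. This justifies the computations below.

\subsection{A priori bounds}

We start from the balance of volume.

\begin{lemma}\label{lem:vol}
For a.e.\ $t$ it holds $\partial_tR+\div\mol{v_\eps}=\mol{a}-\mol{b}$ in $\R^2$.
\end{lemma}

\begin{proof}
Let $\xi$ be smooth and let $I(t)=\int_{\calS^i(t)}\xi$. On the relatively open set $\calT^i_{NP}$, Reynolds' transport formula gives $I'=-\oint_{\pS^i(t)}q\,\xi$, which is $O(r^i(t))$. If $t_0\in\calT^i$, then $|I(t)|\leq Cr^i(t)^2\leq C|t-t_0|^2$, so $I'(t_0)=0$. Thus $I$ is of class $C^1$, and
\[
\frac{d}{dt}\int\rho\,\xi=\oint_{\partial\calF(t)}q\,\xi\qquad\text{for all } t .
\]
Subtracting \eqref{wf:div} for $v_\eps$, we find
\[
\frac{d}{dt}\int\rho\,\xi-\int v_\eps\cdot\nabla\xi=-\int\xi\,d(\sigma^+_t+\sigma^-_t)=\int\xi\,d(a_t-b_t).
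\]
It remains to choose $\xi=\eta_\eps(x-\cdot)$.
\end{proof}

Let $\beta\in C^1(\R)$ be convex. We multiply \eqref{app:1} by $\beta'(w)$ and the identity of Lemma \ref{lem:vol} by $\beta(w)$, and we add the results. At the point $x$ we obtain
\begin{align}
\partial_t\big(R\beta(w)\big)&+\div\big(\mol{v_\eps}\beta(w)\big)+\mol{b}\beta(w)\nonumber\\
&=\int\eta_\eps(x-y)\Big[\beta(w(x))+\beta'(w(x))\big(\theta(y)-w(x)\big)\Big]da_t(y)\nonumber\\
&\leq\mol{\beta(\theta)a},\label{convex}
\end{align}
with equality if $\beta$ is linear. We take $\beta=|\cdot|^p$ and integrate. Since $R\leq2$, for $t\leq T$ we get
\[
\int R|w|^p(t)+\int_0^t\!\!\int\mol{b}|w|^p\leq2\|\omega^{in}\|_{L^p}^p+\int_0^T\!\!\int|\theta|^p\,da_\tau\,d\tau\leq C .
\]
Put $W=\mol{|w|}$. For any non-negative measure $\nu$, Jensen's inequality and the evenness of $\eta$ give $\int W^pd\nu\leq\int\mol{\nu}|w|^p$. Consequently
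\begin{equation}\label{bound}
\eps\int|w(t)|^p+\int_{\calF(t)}W(t)^p+\int_0^T\!\!\int W^p\,db_\tau\,d\tau\leq C\qquad\text{for } t\leq T .
\end{equation}
As $|\mol{w}|\leq W$, this bound and Proposition \ref{prop:BS}(ii) imply, for $s<2$,
\begin{equation}\label{vbound}
\|\omega_\eps(t)\|_{L^p}\leq C,\qquad \|v_\eps(t)\|_{L^s}\leq C\kappa(t),
\end{equation}
where $\kappa=1+|m_+|+\|g\|_{L^2}\in L^r(0,T)$ does not depend on $\eps$.

\subsection{The approximate weak formulation}

Fix $\varphi\in C^\infty(\R^+\times\R^2)$. In this step $C$ also depends on $\varphi$. We test the equality \eqref{convex} for $\beta(w)=w$ with $\varphi$ and obtain
\begin{equation}\label{tested}
\Big[\int Rw\varphi\Big]_0^t=\int_0^t\!\!\int\Big(Rw\,\partial_t\varphi+w\mol{v_\eps}\cdot\nabla\varphi+\mol{\theta a}\varphi-\mol{b}w\varphi\Big).
\end{equation}
By \eqref{bound} we have $\eps\|w(t)\|_{L^1(B)}\leq C\eps^{1-1/p}$, so replacing $R$ by $\mol{\rho}$ costs $O(\eps^{1-1/p})$. Replacing $\int\mol{\theta a}\varphi=\int\mol{\varphi}\theta\,da_\tau$ by $\int\varphi\,\theta\,da_\tau$ costs $O(\eps)$ after integration in time.

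In the other terms we move the mollifier onto $w$. For a smooth $\psi$ we have $|\mol{w\psi}-\mol{w}\psi|\leq\eps\|\nabla\psi\|_{L^\infty(B)}W$ on $\overline\Omega$. Hence, for any finite signed measure $\nu$ on $\overline\Omega$,
\[
\Big|\int\mol{\nu}\,w\psi-\int\mol{w}\,\psi\,d\nu\Big|\leq\eps\,\|\nabla\psi\|_{L^\infty(B)}\int W\,d|\nu| .
\]
We apply this with $\nu$ equal to $\rho$, to $b_\tau$ and to the components of $v_\eps$. The total error is $O(\eps)$, because \eqref{bound}, \eqref{vbound} with $s=p'$ and H\"older's inequality give
\[
\int W\rho\leq C,\qquad \int_0^T\!\!\int W\,db_\tau\,d\tau\leq C,\qquad \int W|v_\eps|\leq\|W\|_{L^p(\calF(\tau))}\|v_\eps\|_{L^{p'}}\leq C\kappa .
\]
Finally $\omega_\eps(0)=\rho(0)\,\eta_\eps*\eta_\eps*\omega^{in}\to\omega^{in}$ in $L^p$. Thus \eqref{tested} becomes
\begin{multline}\label{app:bal}
\int\omega_\eps(t)\varphi(t)-\int\omega^{in}\varphi(0)\\
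=\int_0^t\Big(\int\omega_\eps(\partial_t\varphi+v_\eps\cdot\nabla\varphi)+\int\varphi\,\theta\,da_\tau-\int\varphi\mol{w_\eps}\,db_\tau\Big)d\tau+o(1)
\end{multline}
as $\eps\to0$, uniformly for $t\in[0,T]$.

\subsection{Compactness and passage to the limit}

The time integrals in \eqref{app:bal} form an equicontinuous family of functions of $t\in[0,T]$. Indeed, by \eqref{vbound} the first two integrands are dominated by an integrable function that does not depend on $\eps$. By \eqref{bound}, the integral of the third over $[t_1,t_2]$ is at most $C\big(\int_{t_1}^{t_2}b_\tau(\R^2)\,d\tau\big)^{1/p'}$ in absolute value.

We apply the Arzel\`a--Ascoli theorem and a diagonal argument, with $T\in\mathbb N$ and with $\varphi$ in a countable set of time-independent smooth functions that is dense in $L^{p'}(\Omega)$. Along a sequence $\eps\to0$, each function $t\mapsto\int\omega_\eps(t)\varphi$ then converges locally uniformly to a continuous limit. By \eqref{vbound} the same holds for every $\varphi\in L^{p'}(\Omega)$. So there is a locally bounded and weakly continuous, hence measurable, map $\omega:\R^+\to L^p(\Omega)$ such that
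\[
\omega_\eps(t_\eps)\rightharpoonup\omega(t)\ \text{ in }L^p(\Omega)\qquad\text{whenever } 0\leq t_\eps\to t .
\]
By \eqref{bound} we may also assume that $\mol{w_\eps}$ converges weakly in $L^p_{loc}(db_t\,dt)$ to some $\omega^-$.

The choice $t_\eps=t$ gives the first convergence of the theorem and shows that $\omega(t)$ vanishes outside $\calF(t)$. The choice $t_\eps=t-\eps$ and Proposition \ref{prop:BS}(iii) give
\[
v_\eps(t)\to v(t):=V_t[\omega(t)]\ \text{ in }L^s(\Omega)\qquad\text{for a.e. } t>0\text{ and all } s<2 .
\]
By \eqref{vbound} and dominated convergence, $v_\eps\to v$ in $L^r_{loc}(\R^+;L^s)$. Taking $s=p'$, we see that $\int\omega_\eps(\partial_t\varphi+v_\eps\cdot\nabla\varphi)$ converges to $\int\omega\,(\partial_t\varphi+v\cdot\nabla\varphi)$ at almost every time, and it is dominated by $C\kappa$. Every term of \eqref{app:bal} therefore converges to the corresponding term of \eqref{balance}. This completes the proof of Theorem \ref{thm:app}. \qed

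\end{document}
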